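\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IX}{\mathbb X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fu}{\mathfrak u}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\title{Diffusion limits for the Adam optimizer\\ on manifolds of minimizers}
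\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the slow motion of the Adam optimizer along a manifold of minimizers when the step-size $\gamma$ tends to zero and the second moment parameter $\beta$ is either fixed or satisfies $1-\beta\asymp\gamma^a$ with $a\in(0,1)$. Earlier limit theorems require $a\in[1,2]$. For fixed $\beta$, the limit on a stable manifold of zeros of the Adam vector field is a diffusion whose coefficients are given by the martingale correction of Adam. Under Gaussian label noise this diffusion is generically elliptic. For $a\in(0,1)$ the limit is explicit and changes at $a=1/k$, where $2k+1$ is the order of the first non-vanishing odd moment of the gradient noise.
\end{abstract}

\tableofcontents

\section{Introduction}

In the training of overparametrized models the minimizers of the objective function typically form a manifold. A stochastic optimization method with a small constant step-size $\gamma$ reaches this manifold after roughly $\gamma^{-1}$ steps and is then moved slowly along it by the noise. This slow motion decides which minimizer is returned. For \emph{stochastic gradient descent} (SGD) it is well understood. Li, Wang \& Arora \cite{LWA} deduced from a theorem of Katzenberger \cite{Kat} that the time-changed iterates $\theta_{\lfloor t/\gamma^2\rfloor}$ converge to a diffusion on the manifold. Under label noise the limit is a gradient flow for the trace of the Hessian $H$ (see also \cite{BGVV}).

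For the \emph{adaptive moment estimation} (Adam) optimizer of Kingma \& Ba \cite{KB} the answer depends on how the second moment parameter $\beta$ is related to the step-size. Suppose that
\begin{equation}\label{eq:scheme}
  1-\beta=c_0\,\gamma^{a}.
\end{equation}
Li, Wen \& Lyu \cite{LWL} identified the limit for $a=2$, and Zhang, Wen, Li \& Lyu \cite{ZWLL} did so for $a\in[1,2)$. In particular, for $a\in(1,2]$ Adam with label noise decreases the sharpness $\sum_i H_{ii}^{1/2}$. The range $a\in[0,1)$ has remained open. It contains the case $a=0$ of Adam with fixed hyperparameters, and it is the natural description of choices such as $\beta=0.95$, for which $1-\beta$ is much larger than $\gamma$. In this range the second moment estimate relaxes faster than the iterates return to the manifold, and for fixed $\beta$ its fluctuations are not even small. The algorithm is therefore no longer a small perturbation of one deterministic flow, as it is in \cite{Kat}.

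The contribution of this work is a limit theorem for every $a\in[0,1)$.
\begin{enumerate}[label=(\roman*)]
\item For fixed $\beta$, Adam converges on the time scale $\gamma^{-2}$ to a diffusion on any stable manifold of zeros of the Adam vector field (Theorem~\ref{thm:fixed}). The memory of the algorithm changes the covariance and creates an additional drift.
\item For $a\in(0,1)$ the limit is explicit (Theorem~\ref{thm:scheme}). If the first non-vanishing odd moment of the gradient noise has order $2k+1$, then the limit is a diffusion on the time scale $\gamma^{-2}$ for $a\ge1/k$. For $a<1/k$ it is a deterministic flow on the shorter time scale $\gamma^{-1-ak}$.
\item Under Gaussian label noise the sharpness reduction known for $a\in(1,2]$ does not carry over (Theorem~\ref{thm:label}). For fixed $\beta$ the limit is generically an elliptic diffusion, even if the gradient noise has rank one. For $a\in(0,1)$ it is deterministic, but contains a further term of leading order. For diagonal linear networks this term cancels the known one, up to a remainder proportional to the regularization parameter $\epsilon$ of Adam.
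\end{enumerate}

Our main tool is the \emph{martingale correction} that Dereich \& Jentzen \cite{DJclt} used to prove a central limit theorem for averaged Adam at an isolated attractor. They bound its dependence on the state parameter in order to show that this dependence is negligible. Over $\gamma^{-2}$ steps it is no longer negligible, and the derivative of the correction turns out to be the additional drift in (i).

The article is structured as follows. Section~\ref{sec:main} contains the definitions, the results, a discussion of the literature, and a sketch of the proof. In Section~\ref{sec:corr} we estimate the derivatives of the martingale correction uniformly in $\beta$. Section~\ref{sec:tech} collects auxiliary results. In Section~\ref{sec:limit} we prove a limit theorem for suitably corrected iterates, and in Section~\ref{sec:proof} we deduce the main results from it.

\section{Main results: Slow motion of the Adam optimizer}\label{sec:main}

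Products and powers of vectors in $\R^d$ are taken componentwise, and scalar functions act on vectors componentwise. The symbol $\partial$ denotes the derivative with respect to the state parameter $\theta$, with all other arguments kept fixed. For a matrix $M$ we write $\partial^2G[M]=\sum_{i,j}M_{ij}\partial_i\partial_jG$, and $M^\dagger$ is the transpose. Throughout, $O\subset\R^d$ is open, $\alpha\in[0,1)$ and $\epsilon\in(0,\infty)$ are fixed, and
\[
  s(v)=(\epsilon+\sqrt v)^{-1},\qquad \delta=1-\beta .
\]
We adopt the terminology of \cite{DJrates,DJclt}.

\begin{defi}[Regular innovation]\label{def:inno}
An \emph{innovation} $(X,U)$ consists of a random variable $U$ with values in a measurable space $\mathcal U$ and a measurable map $X\colon\R^d\times\mathcal U\to\R^d$. We call it \emph{regular on $O$} if
\begin{enumerate}[label=(\roman*)]
\item every $X(\cdot,u)$ is smooth on $O$, and $\E[\sup_{\theta\in K}|\partial^jX(\theta,U)|^p]<\infty$ for all $j,p\in\N_0$ and all compact $K\subset O$, and
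\item $\P(X^{(i)}(\theta,U)=0)=0$ for all $\theta\in O$ and $i\in\{1,\dots,d\}$.
\end{enumerate}
We write $\mu(\theta)=\E[X(\theta,U)]$ and $w(\theta)=\E[X(\theta,U)^2]\in(0,\infty)^d$.
\end{defi}

Let $(U_n)_{n\in\Z}$ be independent copies of $U$ and let $\cF_n=\sigma(U_1,\dots,U_n)$.

\begin{defi}[Adam optimizer]
Let $\beta\in(0,1)$, $\gamma\in(0,\infty)$, and $\theta_0\in\R^d$. The \emph{Adam algorithm} started in $\theta_0$ is given by $m_0=v_0=0$ and
\begin{gather*}
 m_n=\alpha m_{n-1}+(1-\alpha)X(\theta_{n-1},U_n),\qquad
 v_n=\beta v_{n-1}+\delta X(\theta_{n-1},U_n)^2,\\
 \theta_n=\theta_{n-1}+\gamma\,\frac{m_n}{1-\alpha^n}\,s\Bigl(\frac{v_n}{1-\beta^n}\Bigr).
\end{gather*}
\end{defi}

The next definition restates the Adam vector field of \cite{DJrates} and the martingale correction of \cite{DJclt} in terms of the pair $(m,v)$ instead of the full history of innovations.

\begin{defi}[Adam vector field and martingale correction]\label{def:corr}
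For $x=(m,v)\in\IX:=\R^d\times(0,\infty)^d$ let $g(x)=m\,s(v)$ and
\[
  x^+(\theta,x,u)=(m^+,v^+)=\bigl(\alpha m+(1-\alpha)X(\theta,u),\ \beta v+\delta X(\theta,u)^2\bigr).
\]
For $\theta\in O$ let $x_0^{\theta,x}=x$ and $x_n^{\theta,x}=x^+(\theta,x_{n-1}^{\theta,x},U_n)$. The stationary version of this chain is
\[
  \tilde x^\theta_n=(\tilde m^\theta_n,\tilde v^\theta_n)=\Bigl((1-\alpha)\sum_{j\ge0}\alpha^jX(\theta,U_{n-j}),\ \delta\sum_{j\ge0}\beta^jX(\theta,U_{n-j})^2\Bigr).
\]
The \emph{Adam vector field} and the \emph{martingale correction} are
\[
  f(\theta)=\E[g(\tilde x_0^\theta)]\qquad\text{and}\qquad
  \Psi(\theta,x)=\sum_{n=1}^\infty\bigl(\E[g(x_n^{\theta,x})]-f(\theta)\bigr).
\]
\end{defi}

Next we describe the limit processes. By $\cM$ we always denote a non-empty smooth submanifold of $O$ that is closed in $O$. We write $|z|_\cM$ for the distance from $z$ to $\cM$, $\pi$ for the nearest point projection on a tubular neighbourhood of $\cM$, and $\Pi_y$ for the orthogonal projection onto the normal space $T_y^\perp\cM$.

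\begin{defi}[Stable manifold and projection]\label{def:stable}
Let $\mathsf f\colon O\to\R^d$ be smooth. We call $\cM$ \emph{stable for $\mathsf f$} if $\mathsf f=0$ on $\cM$ and, for every $y\in\cM$, all eigenvalues of $A_y=\Pi_y\,\partial\mathsf f(y)|_{T_y^\perp\cM}$ have negative real part. A \emph{projection along $\mathsf f$} is a smooth map $\Phi$ from a neighbourhood of $\cM$ to $\cM$ such that $\Phi|_\cM=\mathrm{id}$ and $\partial\Phi(z)\mathsf f(z)=O(|z|_\cM^3)$ locally uniformly.
\end{defi}

By Lemma~\ref{le:proj} a projection exists, and its first two derivatives on $\cM$ are unique. It plays the role of the limit map of the flow of $\mathsf f$ in \cite{Kat,LWA}. Given a smooth $\R^d$-valued function $\mathsf b$ and a smooth positive semidefinite matrix function $\mathsf\Sigma$ on $\cM$, consider
\begin{equation}\label{eq:sde}
  \dd Y_t=\bigl(\partial\Phi\,\mathsf b+\tfrac12\partial^2\Phi[\mathsf\Sigma]\bigr)(Y_t)\,\dd t+\bigl(\partial\Phi\,\mathsf\Sigma^{1/2}\bigr)(Y_t)\,\dd W_t,
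\end{equation}
where $W$ is a $d$-dimensional Brownian motion. The generator maps $\psi$ to $\partial(\psi\circ\Phi)\mathsf b+\frac12\partial^2(\psi\circ\Phi)[\mathsf\Sigma]$, which depends only on $\psi|_\cM$. Moreover, $\mathsf\Sigma^{1/2}$ is locally Lipschitz continuous \cite[Theorem~5.2.3]{SV}. Hence \eqref{eq:sde} has a unique $\cM$-valued solution until it leaves all compact subsets of $\cM$. We call it the \emph{$(\mathsf f,\mathsf b,\mathsf\Sigma)$-diffusion}.

\begin{defi}[Slow limit]\label{def:follow}
We say that \emph{Adam follows the $(\mathsf f,\mathsf b,\mathsf\Sigma)$-diffusion with speed $\rho=\rho(\gamma)$} if the following holds. Let $\theta_0\in O$ be such that the solution of $\dot\varphi_t=\mathsf f(\varphi_t)$, $\varphi_0=\theta_0$, stays in $O$ and converges to a point $y_0\in\cM$. Let $T\in(0,\infty)$ and let $K\subset\cM$ be compact with $y_0\in K$. Then, for each $\gamma$, the Adam algorithm started in $\theta_0$ can be coupled with the diffusion $Y$ started in $y_0$ in such a way that
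\begin{equation}\label{eq:follow}
  \lim_{\gamma\downarrow0}\ \sup_{t\le T\wedge\tau_K}\bigl|\theta_{\lfloor t/(\gamma\rho)\rfloor}-(\varphi_{t/\rho}-y_0)-Y_t\bigr|=0\quad\text{in probability},
\end{equation}
where $\tau_K=\inf\{t\colon Y_t\notin K\}$.
\end{defi}

The term $\varphi_{t/\rho}-y_0$ accounts for the initial approach to $\cM$. If $Y$ does not explode, then \eqref{eq:follow} gives weak convergence of $\theta_{\lfloor t/(\gamma\rho)\rfloor}$ to $Y$, as processes on compact subintervals of $(0,\infty)$.

\begin{theorem}[Fixed hyperparameters]\label{thm:fixed}
Let $\beta\in(0,1)$ be fixed and assume the following.
\begin{enumerate}[label=(\alph*)]
\item \emph{Regularity.} The innovation $(X,U)$ is regular on $O$.
\item \emph{Stable manifold.} $\cM$ is stable for the Adam vector field $f$.
\end{enumerate}
Let $\cD_n^\theta=g(\tilde x_n^\theta)-f(\theta)+\Psi(\theta,\tilde x_n^\theta)-\Psi(\theta,\tilde x_{n-1}^\theta)$ and
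\begin{equation}\label{eq:coeff}
  \Sigma(\theta)=\E\bigl[\cD_1^\theta(\cD_1^\theta)^\dagger\bigr],\qquad
  b(\theta)=\E\bigl[(\partial\Psi)(\theta,\tilde x_0^\theta)\,g(\tilde x_0^\theta)\bigr].
\end{equation}
Then Adam follows the $(f,b,\Sigma)$-diffusion with speed $\gamma$.
\end{theorem}

Smoothness of $f$, $\Psi$, $b$, and $\Sigma$ follows from (a), see Lemma~\ref{le:poisson}.

\begin{theorem}[Second moment parameter tending to one]\label{thm:scheme}
Let $1-\beta=c_0\gamma^a$ with $a\in(0,1)$ and $c_0\in(0,\infty)$, and assume the following.
\begin{enumerate}[label=(\alph*)]
\item \emph{Regularity.} The innovation $(X,U)$ is regular on $O$, and $\mu=-\nabla L$ for a function $L\colon O\to\R$.
\item \emph{Manifold of minimizers.} For every $y\in\cM$ one has $\nabla L(y)=0$, and $H(y)=\nabla^2L(y)$ is positive semidefinite with kernel $T_y\cM$.
\item \emph{Odd moments.} The number $k\in\N$ satisfies $\E[X(y,U)^{2j+1}]=0$ for all $y\in\cM$ and $0\le j<k$. (This always holds for $k=1$.)
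\end{enumerate}
Write $X=X(\cdot,U)$ and $S=\diag(s(w))$, let $s^{[k]}$ be the $k$-th derivative of $s$, and put
\begin{gather*}
  f_*=-S\nabla L,\qquad \Sigma_*=S\,\E[XX^\dagger]\,S,\qquad b_k=\frac1{k!}\,s^{[k]}(w)\,\E[X^{2k+1}],\\
  b_*^{(i)}=-s'(w^{(i)})\sum_{j=1}^dH_{ij}\,s(w^{(j)})\,\E\bigl[(X^{(i)})^2X^{(j)}\bigr].
\end{gather*}
Then $\cM$ is stable for $f_*$, and Adam follows
\begin{enumerate}[label=(\roman*)]
\item the $(f_*,b_*,\Sigma_*)$-diffusion with speed $\gamma$ if $a>1/k$,
\item the $(f_*,b_*+c_0^k\,b_k,\Sigma_*)$-diffusion with speed $\gamma$ if $a=1/k$, and
\item the $(f_*,b_k,0)$-diffusion, that is, the flow $\dot Y=(\partial\Phi\,b_k)(Y)$, with speed $(1-\beta)^k$ if $a<1/k$.
\end{enumerate}
\end{theorem}

If all coordinates of the innovation are symmetric on $\cM$, then $k$ is arbitrary and (i) applies for all $a\in(0,1)$. In this case Theorem~\ref{thm:fixed} also applies to the manifold of minimizers.

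\begin{prop}\label{prop:sym}
Assume (a) and (b) of Theorem~\ref{thm:scheme}, and suppose that $X^{(i)}(y,U)$ is symmetric for all $y\in\cM$ and all $i$. Then $f=0$ on $\cM$ for every $\beta$. If $\cM'$ is a relatively compact open subset of $\cM$ and $\beta$ is sufficiently close to $1$, then $\cM'$ is stable for $f$, with $O\setminus(\cM\setminus\cM')$ in place of $O$.
\end{prop}

We turn to regression with label noise. Let $B\le N<d$, let $h=(h_1,\dots,h_N)\colon\R^d\to\R^N$ be a smooth vector of residuals, and let $L=\frac12\langle h,h\rangle$ with $\langle z,z'\rangle=N^{-1}\sum_jz_jz_j'$. Consider
\begin{equation}\label{eq:label}
  X(\theta,U)=\frac1B\sum_{j\in I}(\xi_j-h_j(\theta))\nabla h_j(\theta),\qquad U=(I,\xi),
\end{equation}
where $I$ is a uniformly chosen subset of $\{1,\dots,N\}$ of size $B$ and $\xi$ is an independent vector of independent $\mathcal N(0,\sigma^2)$ variables, $\sigma>0$. Let $O$ be the set on which $\nabla h_1,\dots,\nabla h_N$ are linearly independent and have no zero entry, and let $\cM=O\cap\{h=0\}$.

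\begin{theorem}[Label noise]\label{thm:label}
The innovation \eqref{eq:label} satisfies the assumptions of Proposition~\ref{prop:sym}, and the following is true.
\begin{enumerate}[label=(\roman*)]
\item If $B=N$, then $\cM$ is stable for $f$ for every $\beta\in(0,1)$.
\item Let $\beta\in(0,1)$ and $y\in\cM$. If the numbers $|\partial_1h_j(y)|,\dots,|\partial_dh_j(y)|$ are distinct for some $j$, then $\Sigma(y)$ is positive definite. In particular, the limit in Theorem~\ref{thm:fixed} is elliptic on $\cM$ at such points.
\item If \eqref{eq:scheme} holds with $a\in(0,1)$, then Adam follows with speed $\gamma$ the flow $\dot Y=-\frac{\sigma^2}{2B}(\partial\Phi\,Sq)(Y)$, where $w^{(i)}=\sigma^2H_{ii}/B$ on $\cM$ and
\begin{equation}\label{eq:q}
  q^{(i)}=\sum_{j=1}^d s(w^{(j)})\biggl(\langle\partial_jh,\partial_i\partial_jh\rangle-\frac{\sqrt{w^{(i)}}}{\epsilon+\sqrt{w^{(i)}}}\,\frac{H_{ij}}{H_{ii}}\,\langle\partial_ih,\partial_i\partial_jh\rangle\biggr).
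\end{equation}
If $\partial_i\partial_jh\equiv0$ for all $i\ne j$, as for diagonal linear networks, then this flow is
\begin{equation}\label{eq:diag}
  \dot Y=-\frac\epsilon2\,(\partial\Phi\,S\,\nabla\mathcal R)(Y),\qquad
  \mathcal R=\sum_{i=1}^d\Bigl(\log\bigl(\epsilon+\sqrt{w^{(i)}}\bigr)+\epsilon\,s(w^{(i)})\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Discussion and related literature}

The closest works are \cite{LWL} and \cite{ZWLL}, which together cover $a\in[1,2]$. For $a\in[1/2,1)$ it is shown in \cite[Theorem~4.1]{ZWLL} that the iterates approach the manifold, but their motion along it is not identified. Both works treat a general class of smooth preconditioners, compact manifolds, and bounded gradients, and \cite{LWL} provides a rate. We treat only Adam and give no rate, and we need innovations that are smooth and have no atom at zero. On the other hand, we keep the singularity of the square root at zero and the bias correction, and we allow unbounded noise, non-compact manifolds, and any starting point in the basin of attraction. If $\beta$ is fixed and $f$ does not vanish on the minimizers, then Theorem~\ref{thm:fixed} does not apply to them. The iterates then already move on the time scale $\gamma^{-1}$, which is the subject of \cite{DJK}.

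The first term in the bracket in \eqref{eq:q} is responsible for the known sharpness reduction: for $\epsilon=0$ it sums to a multiple of the gradient of $\sum_j\langle\partial_jh,\partial_jh\rangle^{1/2}$, a function that equals $\sum_jH_{jj}^{1/2}$ on $\cM$. The second term arises because for $a<1$ the preconditioner follows the fluctuations of the iterates around $\cM$. The flow \eqref{eq:diag} comes to rest as $\epsilon\downarrow0$. Thus the mechanism behind the sparse recovery result for diagonal linear networks in \cite{LWL} depends on the scaling of $\beta$.

A third moment drift was found for $a=1$ in \cite{ZWLL}, and it corresponds to $c_0b_1$. Theorem~\ref{thm:scheme} shows that $a=1$ is the first of a sequence of thresholds $1/k$. Each of them occurs. To see this, let $d=2$ and $X(\theta,\xi)=(\xi-z^\dagger\theta)z$ with $z\in(0,\infty)^2$. Let the density of $\xi$ be a rescaled version of a uniform density on $[-1,1]$ plus a small multiple of the Legendre polynomial of degree $2k+1$. Then we may assume $\E[\xi^2]=1$, and $\E[\xi^{2k+1}]$ is the first non-zero odd moment. The kernel of $\partial\Phi$ is spanned by $s(z^2)z$, and $b_k$ is a non-zero multiple of $s^{[k]}(z^2)z^{2k+1}$. The function $v^ks^{[k]}(v)/s(v)$ behaves like a non-zero multiple of $\sqrt v$ at zero, so that it is not constant and $\partial\Phi\,b_k\ne0$ for suitable $z$. For $a\le1/k$ Adam then travels along the line of minimizers with constant velocity, although the Hessian is constant. The importance of symmetric noise for the location of isolated zeros of $f$ was established in \cite{DDJW}.

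Limits of Katzenberger type for momentum methods and for general noise injection are given in \cite{CCG,WMWLL,SSP}. A heuristic analysis of Adam in a two-dimensional example is due to Ma, Kunin \& Ying \cite{MKY}, and effects of the memory of Adam over $\gamma^{-1}$ steps are studied in \cite{CS}. The martingale-coboundary decomposition goes back to Gordin \cite{Gor} and is classical in stochastic approximation \cite{BMP}. Drifts of the form \eqref{eq:coeff} are familiar from homogenization \cite{PV}, and Poisson equations are used in \cite{AG} to compute the bias of Markovian stochastic approximation. From \cite{DJclt} we take the martingale correction of Adam, the covariance $\Sigma$, and the idea of controlling the dependence on the state through negative moments of the second moment estimate. All estimates for Adam that we need are proved below.

\subsection{Sketch of the proofs}

Let $\beta$ be fixed and ignore the bias correction, so that $\theta_n=\theta_{n-1}+\gamma g(x_n)$ with $x_n=(m_n,v_n)$. The corrected iterates $Z_n=\theta_n+\gamma\Psi(\theta_n,x_n)$ satisfy
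\[
  Z_n-Z_{n-1}=\gamma f(\theta_{n-1})+\gamma\cdot(\text{martingale difference})+\gamma\bigl(\Psi(\theta_n,x_n)-\Psi(\theta_{n-1},x_n)\bigr).
\]
The last term is close to $\gamma^2\partial\Psi\,g$ and has a macroscopic effect after $\gamma^{-2}$ steps. Applying $\Phi$ removes the large drift $\gamma f$. The remaining terms of order $\gamma^2$ still depend on the memory, and a second Poisson equation replaces them by their averages.

As $\beta\uparrow1$, the correction and its derivatives may be as large as $\delta^{-1}$, and the expansion breaks down. We therefore correct in two stages. The first stage removes the momentum and is bounded uniformly in $\beta$. It refines the usual auxiliary sequence for momentum methods and leaves a drift $F(\theta,v)$. On $\cM$ this drift is of order $\delta^k$, and comparing $\delta^k$ with $\gamma$ gives the threshold $a=1/k$. The second stage is applied only to the part of $F$ that vanishes on $\cM$. The resulting correction is small both near $\cM$ and for $v$ near $w(\theta)$. These two gains compensate the factor $\delta^{-1}$ as long as $\gamma/\delta\to0$.

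\section{Regularity of the martingale correction}\label{sec:corr}

From now on the innovation is regular on $O$ and \eqref{eq:scheme} holds with $a\in[0,1)$, where $a=0$ is the case of a fixed $\beta$. We only consider small $\gamma$, so that $\beta\ge\beta_0$ for some $\beta_0>0$. Constants $c,C>0$ may change from line to line and do not depend on $\gamma$ or $n$. On $\IX$ we use the convex weight
\[
  \cV(x)=1+|m|+\sum_{i=1}^d\bigl(v^{(i)}+1/v^{(i)}\bigr).
\]

\begin{lemma}\label{le:mom}
Let $K\subset O$ be compact and $p\in\N$. There is a constant $C$ such that, for every $K$-valued adapted process $(\vartheta_n)$ and every $x_0\in\IX$, the process $x_n=x^+(\vartheta_{n-1},x_{n-1},U_n)$ satisfies $\E[\cV(x_n)^p]\le C\cV(x_0)^p$ for all $n$. Moreover, $\E[\cV(\tilde x_0^\theta)^p]\le C$ for $\theta\in K$.
\end{lemma}

\begin{proof}
The bounds for $m$ and $v$ follow from Minkowski's inequality. For $1/v$ we fix a coordinate and omit its index. With $C_0=p\beta_0^{-p-1}$ we have $\beta^{-p}\le1+C_0\delta$. Let $\varsigma=1/(8C_0)\le1/8$. There is $\iota>0$ with $\P(X(\theta,U)^2\le\iota)\le\varsigma$ for all $\theta\in K$, since otherwise compactness and Fatou's lemma would produce an atom at zero. For $v\le\iota/2$ we have $\beta v+\delta\iota\ge(1+\delta)v$, and therefore
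\[
  \E\bigl[(\beta v+\delta X(\theta,U)^2)^{-p}\bigr]\le v^{-p}\bigl(\varsigma(1+C_0\delta)+(1-\varsigma)(1-\delta/2)\bigr)\le(1-\delta/4)v^{-p}.
\]
For $v>\iota/2$ the left-hand side is at most $(1+C_0\delta)v^{-p}\le(1-\delta/4)v^{-p}+C\delta$. Iteration gives the first claim. The second follows from Fatou's lemma, because $x_n^{\theta,x}$ converges in law to $\tilde x_0^\theta$.
\end{proof}

\begin{defi}[Tame functions]
A function $G(\theta,x,u)$, which may depend on $\gamma$ and is smooth in $(\theta,x)\in O\times\IX$, is \emph{tame} if the following holds. For every compact $K\subset O$ and every partial derivative $G'$ of $G$ in $(\theta,x)$, including $G$ itself, there are a constant $C$ and a function $\Xi$, both independent of $\gamma$, such that $\Xi(U)$ has moments of all orders and
\[
  |G'(\theta,x,u)|\le\cV(x)^C\,\Xi(u)\qquad\text{for all }\theta\in K,\ x\in\IX,\ u\in\mathcal U.
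\]
We write $G\in\cT$, and we write $G\in\delta^j\cT$ if $\delta^{-j}G\in\cT$.
\end{defi}

The functions $X$, $s$, and $g$ are tame. The class $\cT$ is closed under sums, products, derivatives, and integration in $u$. It is also closed under substitution of $x^+$, or of a point of the segment from $x$ to $x^+$, for $x$, because $\cV(x^+)\le C\cV(x)(1+|X|^2)$. If $G\in\cT$ vanishes for $\theta\in\cM$, then its bound on a compact set holds with the additional factor $|\theta|_\cM$. (Multiply by a cut-off function and use Lipschitz continuity.) For tame $G=G(\theta,x)$ put
\[
  PG(\theta,x)=\E[G(\theta,x^+(\theta,x,U))],\qquad \bar G(\theta)=\E[G(\theta,\tilde x_0^\theta)],\qquad \cK G=\sum_{n=0}^\infty(P^nG-\bar G).
\]

\begin{lemma}\label{le:poisson}
Let $G=G(\theta,x)$ be tame.
\begin{enumerate}[label=(\roman*)]
\item The functions $P^nG$ and $(\alpha^n+\beta^n)^{-1}(P^nG-\bar G)$ are tame uniformly in $n$, and $\bar G\in\cT$.
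\item One has $\cK G\in\delta^{-1}\cT$, $\cK G-P\cK G=G-\bar G$, and $\overline{\cK G}=0$.
\item Locally uniformly in $\theta$, one has $\bar G(\theta)=\E[G(\theta,\tilde m_0^\theta,w(\theta))]+O(\sqrt\delta)$.
\item If $G$ does not depend on $m$, then $PG-G\in\delta\cT$ and, locally uniformly in $\theta$,
\[
  |G(\theta,v)-\bar G(\theta)|\le C\cV(x)^C\bigl(|v-w(\theta)|+\sqrt\delta\bigr).
\]
If $G$ also vanishes on $\cM$, then this bound holds with the additional factor $|\theta|_\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $x_n^{\theta,x}$ equals $(\alpha^nm,\beta^nv)$ plus weighted sums of the $X(\theta,U_j)$ and $X(\theta,U_j)^2$ with total weight at most one. Its derivatives therefore have moments that are bounded uniformly in $n$ and $\gamma$. The chain rule, H\"older's inequality, and Lemma~\ref{le:mom} show that $P^nG$ is tame uniformly in $n$. Moreover, $\nabla_mP^nG=\alpha^nP^n\nabla_mG$ and $\nabla_vP^nG=\beta^nP^n\nabla_vG$. With $X=X(\theta,U)$ and $x(t)=x+t(x^+-x)$ we obtain
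\begin{align*}
  (P^{n+1}G-P^nG)(\theta,x)=\E\int_0^1\Bigl(&(1-\alpha)\alpha^n\,(P^n\nabla_mG)(\theta,x(t))\,(X-m)\\
  &+\delta\beta^n\,(P^n\nabla_vG)(\theta,x(t))\,(X^2-v)\Bigr)\dd t .
\end{align*}
So this difference is $\alpha^n+\delta\beta^n$ times a function that is tame uniformly in $n$. By convergence in law and Lemma~\ref{le:mom}, $P^nG\to\bar G$ pointwise. Summing over $n$ once gives (i), and summing again gives $\cK G\in\delta^{-1}\cT$. The identities in (ii) follow by telescoping and by stationarity. The case $n=0$ of the display gives the first claim in (iv).

The remaining claims follow from the mean value theorem in $v$, the Cauchy--Schwarz inequality, Lemma~\ref{le:mom}, and $\E[|\tilde v_0^\theta-w(\theta)|^2]\le C\delta^2\sum_j\beta^{2j}\le C\delta$. For the last one note that $\nabla_vG$ vanishes on $\cM$ if $G$ does.
\end{proof}

For fixed $\beta$ the lemma shows that $f=\bar g$ and $\Psi=P\cK g$ are tame and satisfy
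\begin{equation}\label{eq:psi}
  P(g+\Psi)-\Psi=f,\qquad\bar\Psi=0 .
\end{equation}
The functions $b$ and $\Sigma$ are stationary averages of tame functions and hence smooth.

In the rest of this section we work in the setting of Theorem~\ref{thm:scheme} and construct the two stages of the correction. Fix a smooth function $\omega$ on $O$ that equals one near $\cM$ and whose support in $O$ lies in the domain of $\pi$. Let
\begin{gather*}
  Q=\sum_{j\ge0}\alpha^jP^js,\qquad R=Q-s=\alpha PQ,\qquad F(\theta,v)=(1-\alpha)\,\E[X(\theta,U)\,Q(\theta,v^+)],\\
  F^1(\theta,v)=\omega(\theta)F(\pi(\theta),v),\qquad F^0=F-F^1,\qquad f^0=\overline{F^0},\qquad\chi=\cK F^0 .
\end{gather*}
The $i$-th components of these functions depend on $x$ only through $v^{(i)}$. Furthermore, let
\begin{gather*}
  D(\theta,x,u)=m^+Q(\theta,v^+)-mR(\theta,v)-F(\theta,v),\qquad J(\theta,x,u)=(\partial\chi)(\theta,v^+)-(\partial\chi)(\theta,v),\\
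  G_0(\theta,x)=\E\bigl[m^+\bigl((\partial R)(\theta,v^+)g(x^+)\bigr)+JD\bigr]-\partial F^0(\theta,v)\bigl(mR(\theta,v)\bigr),
\end{gather*}
where the expectation is taken over $u=U$.

\begin{lemma}\label{le:two}
In the setting of Theorem~\ref{thm:scheme} the following is true.
\begin{enumerate}[label=(\roman*)]
\item The functions $R$, $F^0$, $\delta^{-k}F^1$, $f^0$, $\delta\chi$, $D$, $J$, and $G_0$ are tame. The functions $F^0$, $f^0$, and $\chi$ vanish on $\cM$. Moreover, $\E[D(\theta,x,U)]=0$ and $\bar F=f$.
\item Locally uniformly in $\theta$,
\begin{align*}
  \delta|\chi(\theta,v)|&\le C\cV(x)^C\,|\theta|_\cM\bigl(|v-w(\theta)|+\sqrt\delta\bigr),\\
  \delta|\partial\chi(\theta,v)|&\le C\cV(x)^C\bigl(|\theta|_\cM+|v-w(\theta)|+\sqrt\delta\bigr).
\end{align*}
\item As $\gamma\downarrow0$, one has $f^0\to f_*$ with all derivatives locally uniformly on $O$. Locally uniformly on $\cM$, one has $\delta^{-k}\overline{F^1}\to b_k$, $\overline{\E[DD^\dagger]}\to\Sigma_*$, and $\bar G_0\to b_*$.
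\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{le:poisson}, the functions $Q$, $R$, $F$, $F^0$, $f^0$, $\delta\chi$, and $D$ are tame. Since $v^+-v\in\delta\cT$, so are $J$ and $G_0$. The operator $P$ does not change $\theta$, so that $f^0$ and $\chi$ vanish on $\cM$ together with $F^0$. We have $\E[m^+Q(\theta,v^+)]=\alpha mPQ+F=mR+F$, that is, $\E[D]=0$. Taking the stationary average of this identity and using $Q-R=s$ gives $\bar F=f$.

For $y\in\cM$ we expand $Q(y,\beta v+\delta X^2)$ around $\beta v$. The terms of order $j<k$ are multiples of $X^{2j}$ and do not contribute to $F$ by assumption (c). Hence, componentwise,
\begin{equation}\label{eq:F1}
  F(y,v)=(1-\alpha)\,\delta^k\,\E\Bigl[X^{2k+1}\int_0^1\frac{(1-t)^{k-1}}{(k-1)!}\,(\nabla_v^kQ)(y,\beta v+t\delta X^2)\,\dd t\Bigr],
\end{equation}
which shows that $F^1\in\delta^k\cT$.

(ii) The first bound is Lemma~\ref{le:poisson}(iv) for $\delta\chi$, whose average is zero. For $y\in\cM$ we have $\nabla_vF^0(y,\cdot)=0$, and the chain rule gives $\partial(P^nF^0)(y,\cdot)=P^n(\partial F^0)(y,\cdot)$. Letting $n\to\infty$ yields $\partial f^0(y)=\overline{\partial F^0}(y)$. Termwise differentiation now shows that
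\begin{equation}\label{eq:dchi}
  \partial\chi(y,\cdot)=\cK(\partial F^0)(y,\cdot)\qquad\text{for }y\in\cM .
\end{equation}
Thus the tame function $\delta\,\overline{\partial\chi}$ vanishes on $\cM$ and is of order $|\theta|_\cM$. The second bound follows from Lemma~\ref{le:poisson}(iv) for $\delta\,\partial\chi$.

(iii) Since $P^js-s=\sum_{l<j}P^l(Ps-s)$ and $Ps-s\in\delta\cT$, we have $(1-\alpha)Q-s\in\delta\cT$. Together with $v^+-v\in\delta\cT$ and $F^1\in\delta\cT$ this implies that
\begin{equation}\label{eq:approx}
  R-\frac{\alpha}{1-\alpha}\,s,\qquad\partial R,\qquad F^0-\mu s,\qquad\text{and}\qquad D-(X-\mu)s\qquad\text{belong to }\delta\cT .
\end{equation}
Lemma~\ref{le:poisson}(iii) gives $f^0\to\mu s(w)=f_*$. All derivatives of $f^0$ are locally bounded uniformly in $\gamma$, so they converge as well by the Arzel\`a--Ascoli theorem. In the same way, \eqref{eq:F1} and \eqref{eq:approx} give the limits $b_k$ and $\Sigma_*$.

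It remains to average the three terms of $G_0$ at $y\in\cM$. The first belongs to $\delta\cT$. The third is linear in $m$, and $\E[\tilde m_0^y]=\mu(y)=0$, so that its average is $O(\sqrt\delta)$ by Lemma~\ref{le:poisson}(iii). For the second, Taylor's formula gives $J-\delta(\nabla_v\partial\chi)(X^2-v)\in\delta\cT$. By \eqref{eq:dchi} we have $\nabla_v\partial\chi=\sum_n\beta^nP^n(\nabla_v\partial F^0)$ on $\cM$, and by \eqref{eq:approx} we have $\partial F^0+\diag(s)H\in\delta\cT$. Hence, at $y$ and up to an error of order $\delta\cV(x)^C$,
\[
  \E[JD]^{(i)}=-\Bigl(\delta\sum_{n\ge0}\beta^n(P^ns')^{(i)}\Bigr)\sum_{j=1}^dH_{ij}\,s(v^{(j)})\,\E\bigl[(X^{(i)})^2X^{(j)}\bigr].
\]
By Jensen's inequality and stationarity, the first bracket, evaluated at $\tilde v_0^y$, has $L^2$-distance at most $\E[|s'(\tilde v_0^y)-s'(w(y))|^2]^{1/2}$ from $s'(w^{(i)}(y))$. This tends to zero by Lemma~\ref{le:poisson}(iii), and likewise $s(\tilde v_0^y)\to s(w(y))$ in $L^2$. Thus $\bar G_0\to b_*$.
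\end{proof}

\section{Technical estimates}\label{sec:tech}

We first construct the projection and a Lyapunov function. We need them for a family of vector fields, since $f^0$ may converge to $f_*$ too slowly to be replaced by its limit.

\begin{lemma}\label{le:proj}
Let $\cM$ be stable for $\mathsf f$.
\begin{enumerate}[label=(\roman*)]
\item A projection $\Phi$ along $\mathsf f$ exists, and its first two derivatives on $\cM$ are unique. For $y\in\cM$, the matrix $\partial\Phi(y)$ is the linear projection onto $T_y\cM$ along the range of $\partial\mathsf f(y)$.
\item Let $\mathsf f_\gamma$ be tame vector fields that vanish on $\cM$ and converge to $\mathsf f$ with all derivatives locally uniformly. Let $K\subset\cM$ be compact. On a neighbourhood of $K$ there are a smooth function $\Lambda$ and, for small $\gamma$, smooth maps $\Phi_\gamma$ with $\Phi_\gamma=\mathrm{id}$ on $\cM$ such that
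\[
  |\partial\Phi_\gamma(z)\mathsf f_\gamma(z)|\le C|z|_\cM^3,\qquad c|z|_\cM^2\le\Lambda(z)\le C|z|_\cM^2,\qquad\partial\Lambda(z)\mathsf f_\gamma(z)\le-\tfrac12|z|_\cM^2 .
\]
Each derivative of $\Phi_\gamma$ is bounded uniformly in $\gamma$ and converges uniformly to that of a projection $\Phi$ along $\mathsf f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z$ near $\cM$ write $y=\pi(z)$ and $\zeta=z-y$. Let $\mathsf q(y,\zeta)$ be smooth on $\cM\times\R^d$ and a homogeneous polynomial of degree $j\ge1$ in $\zeta$. Since $\mathsf f(z)=\partial\mathsf f(y)\zeta+O(|\zeta|^2)$ and $\mathrm{id}-\partial\pi(z)=\Pi_y+O(|\zeta|)$, the derivative of $z\mapsto\mathsf q(y,\zeta)$ in the direction $\mathsf f(z)$ equals
\begin{equation}\label{eq:lie}
  \nabla_\zeta\mathsf q(y,\zeta)\,A_y\zeta+O(|\zeta|^{j+1}).
\end{equation}
Let $G$ be smooth with $G(z)=O(|\zeta|^j)$, and let $G_y(\zeta)=\partial^jG(y)[\zeta,\dots,\zeta]/j!$, so that $G(z)=G_y(\zeta)+O(|\zeta|^{j+1})$. Define
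\[
  I_jG(z)=\int_0^\infty G_y\bigl(e^{tA_y}\Pi_y\zeta\bigr)\,\dd t .
\]
The integrand and its derivatives decay exponentially, locally uniformly in $y$, so that $I_jG$ is smooth. By \eqref{eq:lie} we have $\partial(I_jG)\,\mathsf f=-G+O(|\zeta|^{j+1})$. Put
\[
  \Phi^1=\pi+I_1(\partial\pi\,\mathsf f),\qquad\Phi^2=\Phi^1+I_2(\partial\Phi^1\mathsf f),\qquad\Phi=\pi\circ\Phi^2,\qquad\Lambda=I_2(|\cdot|_\cM^2).
\]
Then $\Phi$ is a projection, $\Lambda$ is comparable to $|\zeta|^2$, and $\partial\Lambda\,\mathsf f=-|\zeta|^2+O(|\zeta|^3)$. Near $K$ and for small $\gamma$ the same construction applies to $\mathsf f_\gamma$ with uniform exponential decay, and it yields $\Phi_\gamma$. As $\partial\Lambda\,(\mathsf f_\gamma-\mathsf f)=o(1)|\zeta|^2$, this proves (ii).

Now let $G$ be the difference of two projections, and suppose that $G=O(|\zeta|^j)$ with $j\in\{1,2\}$. From $\partial G\,\mathsf f=O(|\zeta|^3)$ and \eqref{eq:lie} we get $\nabla_\zeta G_y(\zeta)A_y\zeta=0$ for normal $\zeta$. So $G_y$ is constant along the curves $e^{tA_y}\zeta$, which tend to zero. Hence $G=O(|\zeta|^{j+1})$. Applying this twice proves uniqueness. Finally, $\partial\Phi(y)$ is the identity on $T_y\cM$ and $\partial\Phi(y)\partial\mathsf f(y)=0$. The range of $\partial\mathsf f(y)$ is a complement of $T_y\cM$ because $A_y$ is invertible.
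\end{proof}

Next we deal with the bias correction and with the initial value $v_0=0$, at which $s$ is singular. From now on we write
\[
  \hat v_n=v_n+\beta^n(1,\dots,1),\qquad x_n=(m_n,\hat v_n),\qquad\lambda=\max\{\alpha,\sqrt\beta\},\qquad\kappa=\gamma/\delta .
\]
Note that $\kappa=\gamma^{1-a}/c_0$ tends to zero polynomially, and that $1-\lambda\ge c\delta$. In particular, $\gamma\sum_n\lambda^n\le C\kappa$.

\begin{lemma}\label{le:bias}
One has $x_n=x^+(\theta_{n-1},x_{n-1},U_n)$ and $\theta_n=\theta_{n-1}+\gamma(g(x_n)+e_n)$ with $|e_n|\le C\lambda^n|m_n|$.
\end{lemma}

\begin{proof}
The recursion for $x_n$ is immediate. The bound follows from $s\le1/\epsilon$ and the inequalities $(1-\alpha^n)^{-1}-1\le\alpha^n/(1-\alpha)$, $(1-\beta^n)s(v)\le s(v/(1-\beta^n))\le s(v)$, and $0\le s(v)-s(v+\beta^n)\le\beta^{n/2}/\epsilon^2$.
\end{proof}

Finally, we quote a special case of \cite[Chapter~7, Theorem~4.1]{EK}.

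\begin{lemma}\label{le:EK}
Let $\hat b\colon\R^d\to\R^d$ and $\hat\sigma\colon\R^d\to\R^{d\times d}$ be bounded and Lipschitz continuous. Let $Y^\gamma=y_0+A^\gamma+M^\gamma$, where $A^\gamma$ is adapted, $M^\gamma$ is a square integrable martingale, and both are c\`adl\`ag and start in zero. Suppose that for every $t>0$, as $\gamma\downarrow0$,
\begin{enumerate}[label=(\roman*)]
\item the maximal jumps on $[0,t]$ of $Y^\gamma$ and $A^\gamma$ tend to zero in $L^2$, that of $\langle M^\gamma\rangle$ tends to zero in $L^1$, and
\item $A^\gamma-\int_0^\cdot\hat b(Y^\gamma_u)\,\dd u$ and $\langle M^\gamma\rangle-\int_0^\cdot(\hat\sigma\hat\sigma^\dagger)(Y^\gamma_u)\,\dd u$ tend to zero uniformly on $[0,t]$, in probability.
\end{enumerate}
Then $Y^\gamma$ converges weakly in the Skorokhod space to the solution of $\dd\hat Y=\hat b(\hat Y)\,\dd t+\hat\sigma(\hat Y)\,\dd W$ with $\hat Y_0=y_0$.
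\end{lemma}

\section{A diffusion limit for corrected iterates}\label{sec:limit}

In this section $\mathsf f$ and $\mathsf f_\gamma$ are as in Lemma~\ref{le:proj}. The speed $\rho$ is a constant multiple of a positive power of $\gamma$ and satisfies
\begin{equation}\label{eq:rho}
  \gamma\le C\rho,\qquad\rho\le C\delta .
\end{equation}

\emph{Localisation.} Let $\theta_0$, $\varphi$, $y_0$, $T$, and $K$ be as in Definition~\ref{def:follow}. The set $V=K\cup\{\varphi_t\colon t\ge0\}$ is compact. We denote closed $r$-neighbourhoods by $V^r$ and $K^r$. Fix $r>0$ such that $V^{3r}\subset O$ and such that $\pi$ is defined and Lemma~\ref{le:proj}(ii) holds on $K^{3r}$. Fix $t_0\ge1$ with $|\varphi_t-y_0|\le r/2$ for $t\ge t_0$. For a small $\eta>0$ let
\begin{gather*}
  \ell=\gamma^{-\eta},\qquad n_0=\lceil t_0/\gamma\rceil,\qquad n_1=2\lceil\gamma^{-1}(\log\gamma)^2\rceil,\qquad n_2=\lceil T/(\gamma\rho)\rceil,\\
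  \tau=\inf\bigl\{n\colon\cV(x_n)>\ell,\ \text{ or }\ \theta_n\notin V^r,\ \text{ or }\ n\ge n_0\text{ and }\theta_n\notin K^r\bigr\}.
\end{gather*}
The step at time $\tau$ may be large. We therefore multiply the functions of $\theta$ constructed above, other than $X$ and $x^+$, by a fixed smooth cut-off function with values in $[0,1]$, without changing the notation. It equals one near $V^{2r}$ and is supported in $V^{3r}$. For $\Phi_\gamma$ and $\Lambda$ we use $K$ in place of $V$. Then all bounds on derivatives hold on $\R^d$. Identities and other inequalities will only be used where the cut-off equals one.

\emph{Notation.} For random variables $A_n$ and $\cF_{n-1}$-measurable $a_n\ge0$ we write $A_n=\cO(a_n)$ if there are a constant $C$ and, for every $p\in\N$, a constant $C_p$ such that, for small $\gamma$ and all $n\ge1$,
\[
  \E[|A_n|^p\mid\cF_{n-1}]^{1/p}\le C_p\,\ell^C a_n\qquad\text{on }\{n\le\tau\}.
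\]
The exponent $C$ must not depend on $p$ or $\eta$. This notation is compatible with products and with conditional expectations given $\cF_{n-1}$. A tame function of $(\theta_{n-1},x_{n-1},U_n)$ is $\cO(1)$. Only finitely many exponents $C$ occur below. We take $\eta$ so small that $\ell^C\sqrt\kappa$ and $\ell^C\sqrt\rho$ tend to zero polynomially for each of them.

\begin{prop}\label{prop:limit}
Let $G_1(\theta,x)\in\R^d$ and $G_2(\theta,x)\in\R^{d\times d}$ be tame. Suppose that $\bar G_1\to\mathsf b$ and $\bar G_2\to\mathsf\Sigma$ locally uniformly on $\cM$, with $\mathsf b$ and $\mathsf\Sigma$ as in \eqref{eq:sde}. Suppose that for every localisation there is an adapted process $(Z_n)$ with the following properties, where $\fd_n=|Z_n|_\cM$ and $\fu_n=\hat v_n-w(Z_n)$.
\begin{enumerate}[label=(H\arabic*)]
\item One has $|Z_n-\theta_n|\le C\kappa\cV(x_n)^C$ and $Z_{n-1}-\theta_{n-1}=\cO(\gamma+\kappa\fd_{n-1})$.
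\item On $\{n\le\tau\}$,
\[
  Z_n=Z_{n-1}+\gamma\bigl(\mathsf f_\gamma(Z_{n-1})+\Delta M_n+\rho\,G_1(\theta_{n-1},x_{n-1})+\cE_n\bigr),
\]
where $\Delta M_n=\cO(1)$ is a martingale difference, $\cE_n$ is $\cF_{n-1}$-measurable, and
\[
  \cE_n=\cO\bigl(\kappa\rho+\lambda^n+\kappa\fd_{n-1}(\fd_{n-1}+|\fu_{n-1}|+\sqrt\delta)\bigr).
\]
\item One has $\frac\gamma\rho\,\E[\Delta M_n\Delta M_n^\dagger\mid\cF_{n-1}]=G_2(\theta_{n-1},x_{n-1})+\cO(\kappa+\fd_{n-1}+\lambda^n)$.
\end{enumerate}
Then Adam follows the $(\mathsf f,\mathsf b,\mathsf\Sigma)$-diffusion with speed $\rho$.
\end{prop}

\begin{proof}
Since $\fd_{n-1}$ and $\fu_{n-1}$ are $\cO(1)$, we have $\cE_n=\cO(\kappa\fd_{n-1}+\rho+\lambda^n)$ and $Z_n-Z_{n-1}=\cO(\gamma)$. Also $|\mathsf f_\gamma(Z_n)|\le C\fd_n$ and $n_2\le C\gamma^{-2}$. For $n\ge n_0$ and small $\gamma$ we have $\beta^n\le\lambda^n\le e^{-c/\kappa}\le\gamma^3$. Unless stated otherwise, limits are taken in probability as $\gamma\downarrow0$.

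\emph{1. Size of the memory.} Apply Lemma~\ref{le:mom} with $\vartheta_n=\theta_n$ for $n<\tau$ and $\vartheta_n=\theta_0$ otherwise. For large $p$ this gives
\begin{equation}\label{eq:mem}
  \P\Bigl(\max_{n\le\tau\wedge n_2}\cV(x_n)>\ell\Bigr)\le C_p\,n_2\,\ell^{-p}\to0 .
\end{equation}
By (H1) it follows that $\max_{n\le\tau\wedge n_2}|Z_n-\theta_n|\to0$.

\emph{2. Distance to the manifold.} Let $\Lambda_n=\Lambda(Z_n)\ge0$ and $\Delta_n=\Lambda_n-\Lambda_{n-1}$. On $\{n_0<n\le\tau\}$ we have $Z_{n-1}\in K^{2r}$ and $|\partial\Lambda(Z_{n-1})|\le C\fd_{n-1}$. Taylor's formula and Lemma~\ref{le:proj} give $\Delta_n=\cO(\gamma\fd_{n-1}+\gamma^2)$ and
\[
  \E[\Delta_n\mid\cF_{n-1}]\le-\tfrac12\gamma\fd_{n-1}^2+C\ell^C\gamma(\kappa\fd_{n-1}^2+\rho)\le-c\gamma\Lambda_{n-1}+C\gamma\hat\rho,
\]
where $\hat\rho=\ell^C\rho$. After enlarging the exponent in $\hat\rho$, independently of $p$, we also have $\E[|\Delta_n|^p\mid\cF_{n-1}]\le C_p\gamma(\hat\rho\Lambda_{n-1}+\hat\rho^2)^{p/2}$ for $p\ge2$. We insert these bounds into
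\[
  \Lambda_n^p\le\Lambda_{n-1}^p+p\Lambda_{n-1}^{p-1}\Delta_n+C_p\bigl(\Lambda_{n-1}^{p-2}\Delta_n^2+|\Delta_n|^p\bigr)
\]
and use Young's inequality. This yields $\E[\Lambda_n^p\mid\cF_{n-1}]\le(1-c\gamma)\Lambda_{n-1}^p+C_p\gamma\hat\rho^p$ on $\{n_0<n\le\tau\}$. As $\Lambda$ is bounded, iteration shows that
\begin{equation}\label{eq:dist}
  \E[\1_{\{n<\tau\}}\fd_n^{2p}]\le C_p\bigl(e^{-c\gamma n}+\hat\rho^p\bigr)\qquad\text{for }n\ge n_0 .
\end{equation}
For $n\ge n_1/2$ the exponential term can be omitted. A union bound with large $p$ gives
\begin{equation}\label{eq:distmax}
  \max_{n_1\le n\le n_2}\1_{\{n<\tau\}}\fd_n\to0 .
\end{equation}

\emph{3. The second moment estimate.} We have
\[
  \fu_n=\beta\fu_{n-1}+\delta\bigl(X(\theta_{n-1},U_n)^2-w(\theta_{n-1})\bigr)+\delta\bigl(w(\theta_{n-1})-w(Z_{n-1})\bigr)-\bigl(w(Z_n)-w(Z_{n-1})\bigr).
\]
By (H1), (H2), and \eqref{eq:rho} this equals $\beta\fu_{n-1}+\delta\Delta M_n'+\cO(\gamma(\fd_{n-1}+\delta+\lambda^n))$, where
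\[
  \Delta M_n'=X(\theta_{n-1},U_n)^2-w(\theta_{n-1})-\kappa\,\partial w(Z_{n-1})\Delta M_n=\cO(1)
\]
is a martingale difference. We solve this recursion from time $n_1/2$ on, and use the orthogonality of the variables $\1_{\{n\le\tau\}}\Delta M'_n$ together with \eqref{eq:dist}. For $n\ge n_1$ we obtain
\[
  \E[\1_{\{n<\tau\}}|\fu_n|^2]^{1/2}\le C\ell^C\bigl(\beta^{n_1/2}+\sqrt\delta+\kappa(\sqrt\rho+\delta)\bigr)\le C\ell^C\sqrt\delta .
\]
Since $\kappa\sqrt{\rho\delta}=\sqrt{\kappa\gamma\rho}\le C\sqrt\kappa\,\rho$, the Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:err}
  \E[\1_{\{n\le\tau\}}|\cE_n|]\le C\ell^C\sqrt\kappa\,\rho\qquad\text{for }n>n_1 .
\end{equation}

\emph{4. The initial phase.} By (H1), (H2), and Doob's inequality,
\[
  \E\Bigl[\max_{n\le\tau\wedge n_1}\Bigl|Z_n-\theta_0-\gamma\sum_{j<n}\mathsf f_\gamma(Z_j)\Bigr|\Bigr]\le C\ell^C\bigl(\gamma\sqrt{n_1}+\gamma n_1(\kappa+\rho)+\kappa\bigr)\to0 .
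\]
Gronwall's lemma shows that $\max_{n\le\tau\wedge(t/\gamma)}|Z_n-\varphi_{\gamma n}|\to0$ for every fixed $t$. For $t\ge t_0$, estimate \eqref{eq:dist} gives
\[
  \E\Bigl[\gamma\sum_{t/\gamma\le j<\tau\wedge n_1}|\mathsf f_\gamma(Z_j)|\Bigr]\le Ce^{-ct}+C\gamma n_1\sqrt{\hat\rho}.
\]
Letting first $\gamma\downarrow0$ and then $t\to\infty$, and using Step~1, we conclude that
\begin{equation}\label{eq:init}
  \max_{n\le\tau\wedge n_1}|\theta_n-\varphi_{\gamma n}|\to0 .
\end{equation}
In particular, $\P(\tau\le n_1)\to0$ and $Z_{n_1}\to y_0$.

\emph{5. Averaging.} We claim that every tame $G=G(\theta,x)$ satisfies
\begin{equation}\label{eq:avg}
  \gamma\rho\max_{n\le\tau\wedge n_2}\Bigl|\sum_{j=1}^n(G-\bar G)(\theta_{j-1},x_{j-1})\Bigr|\to0 .
\end{equation}
With $\hat G=\cK G\in\delta^{-1}\cT$, the $j$-th summand equals
\[
  \bigl[\hat G(\theta_{j-1},x_{j-1})-\hat G(\theta_j,x_j)\bigr]+\bigl[\hat G(\theta_j,x_j)-\hat G(\theta_{j-1},x_j)\bigr]+\bigl[\hat G(\theta_{j-1},x_j)-P\hat G(\theta_{j-1},x_{j-1})\bigr].
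\]
The first brackets telescope and contribute at most $C\ell^C\kappa\rho$ outside the event in \eqref{eq:mem}. The second bracket is $\cO(\kappa)$ and contributes at most $C\ell^C\kappa$ in $L^1$. The third is a martingale difference of order $\cO(1/\delta)$. It contributes at most $C\ell^C\sqrt{\gamma\rho}/\delta\le C\ell^C\sqrt\kappa$ in $L^2$. This proves \eqref{eq:avg}.

\emph{6. The projected process.} Let $\Delta\Phi_n=\Phi_\gamma(Z_n)-\Phi_\gamma(Z_{n-1})$, which is $\cO(\gamma)$. For $n>n_1$, Taylor's formula, Lemma~\ref{le:proj}, and (H1)--(H3) give
\begin{align*}
  \E[\Delta\Phi_n\mid\cF_{n-1}]&=\gamma\rho\,\bigl(\partial\Phi_\gamma G_1+\tfrac12\partial^2\Phi_\gamma[G_2]\bigr)(\theta_{n-1},x_{n-1})+\cO(\gamma\rho\,a_n),\\
  \mathrm{cov}(\Delta\Phi_n\mid\cF_{n-1})&=\gamma\rho\,\bigl(\partial\Phi_\gamma\,G_2\,\partial\Phi_\gamma^\dagger\bigr)(\theta_{n-1},x_{n-1})+\cO(\gamma\rho\,a_n),
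\end{align*}
with $a_n=\kappa+\rho+\fd_{n-1}+\rho^{-1}(\fd_{n-1}^3+|\cE_n|)$. By \eqref{eq:dist} and \eqref{eq:err} we have $\E[\1_{\{n\le\tau\}}a_n]\le C\ell^C(\sqrt\kappa+\sqrt\rho)$. So the absolute errors, summed over $n_1<n\le\tau\wedge n_2$, tend to zero in $L^1$.

Let $\hat b$ and $\hat\sigma$ be the coefficients of \eqref{eq:sde}, composed with $\pi$ and multiplied by the cut-off function for $K$. They are bounded and Lipschitz continuous on $\R^d$. For $t\le\gamma\rho(\tau\wedge n_2)$ define
\[
  Y_t^\gamma=y_0+\sum_{n_1<n\le t/(\gamma\rho)}\Delta\Phi_n .
\]
After that time let $Y^\gamma$ solve the equation with coefficients $\hat b$ and $\hat\sigma$, driven by an independent Brownian motion. The maximal jump of $Y^\gamma$ has fourth moment at most $Cn_2\ell^C\gamma^4$, and the jumps of its compensator and its predictable covariation are at most $C\ell^C\gamma$. This is condition (i) of Lemma~\ref{le:EK}. For $n_1\le n<\tau$ we have $|\Phi_\gamma(Z_n)-Z_n|\le C\fd_n$. Steps~1 and 4, \eqref{eq:distmax}, and the smallness of the last step therefore give
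\begin{equation}\label{eq:close}
  \max_{n_1\le n\le\tau\wedge n_2}\bigl(|\theta_n-Y^\gamma_{\gamma\rho n}|+|\theta_n|_\cM\bigr)\to0 .
\end{equation}
By \eqref{eq:avg} we may replace $G_1$ and $G_2$ by $\bar G_1$ and $\bar G_2$ in the sums of the conditional means and covariances. The resulting functions of $\theta$ are Lipschitz continuous uniformly in $\gamma$, and they converge uniformly on $\cM\cap K^{2r}$ to $\hat b$ and $\hat\sigma\hat\sigma^\dagger$. Together with \eqref{eq:close} and $\gamma\rho n_1\to0$ this verifies condition (ii) of Lemma~\ref{le:EK}. Hence $Y^\gamma$ converges weakly to $\hat Y$.

\emph{7. Removing the localisation.} Since $\hat Y$ is continuous, Strassen's theorem provides couplings with $\sup_{t\le T+1}|Y_t^\gamma-\hat Y_t|\to0$. Up to its exit time $\tau_K$ from $K$, the process $\hat Y$ is the $(\mathsf f,\mathsf b,\mathsf\Sigma)$-diffusion. Suppose that $\tau\le n_2$. Outside an event of vanishing probability we then have $\tau>n_1$ and $\theta_\tau\notin K^r$, by Steps~1 and 4. By \eqref{eq:close} it follows that $\hat Y_{\gamma\rho\tau}\notin K$. Thus $\P(T\wedge\tau_K\le\gamma\rho(\tau\wedge n_2))\to1$. Now \eqref{eq:follow} follows from \eqref{eq:init} for $t\le\gamma\rho n_1$ and from \eqref{eq:close} for $t\ge\gamma\rho n_1$.
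\end{proof}

\section{Proofs of the main results}\label{sec:proof}

In the first two proofs we verify the hypotheses of Proposition~\ref{prop:limit}. We work on $\{n\le\tau\}$ and define $\Delta M_n$ as $\gamma^{-1}(Z_n-\E[Z_n\mid\cF_{n-1}])$. To shorten the formulas we write $\theta$, $x=(m,v)$, $Z$, $\fd$, and $\fu$ for $\theta_{n-1}$, $x_{n-1}$, $Z_{n-1}$, $\fd_{n-1}$, and $\fu_{n-1}$, and $x^+=(m^+,v^+)$ for $x_n$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take $\rho=\gamma$, $\mathsf f_\gamma=f$, and $Z_n=\theta_n+\gamma\Psi(\theta_n,x_n)$. As $\kappa$ is a constant multiple of $\gamma$, (H1) holds. By \eqref{eq:psi},
\[
  \cD=g(x^+)-f(\theta)+\Psi(\theta,x^+)-\Psi(\theta,x)
\]
is a martingale difference, and it is a tame function of $(\theta,x,U_n)$. Lemma~\ref{le:bias} and Taylor's formula give
\begin{align*}
  \gamma^{-1}(Z_n-Z)&=f(\theta)+\cD+e_n+\Psi(\theta_n,x^+)-\Psi(\theta,x^+)\\
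  &=f(Z)+\cD+\gamma\bigl((\partial\Psi)(\theta,x^+)g(x^+)-\partial f(\theta)\Psi(\theta,x)\bigr)+\cO(\gamma^2+\lambda^n).
\end{align*}
Thus (H2) and (H3) hold with $G_1=P(\partial\Psi\,g)-\partial f\,\Psi$ and with $G_2$ the conditional covariance of $\cD$. By stationarity and $\bar\Psi=0$ we have $\bar G_1=b$ and $\bar G_2=\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
On $\cM$ we have $\partial f_*=-SH$. This matrix has kernel $T_y\cM$ and is similar to the negative semidefinite matrix $-S^{1/2}HS^{1/2}$. So $\cM$ is stable for $f_*$. Take $\mathsf f_\gamma=f^0$, and take $\rho=\gamma$ if $ak\ge1$ and $\rho=\delta^k$ otherwise. Then \eqref{eq:rho} holds and $\delta^k\le C\rho$.

\emph{1. The corrected iterates.} Let
\[
  Z_n'=\theta_n+\gamma\,m_nR(\theta_n,\hat v_n),\qquad Z_n=Z_n'+\gamma\,\chi(Z_n',\hat v_n),
\]
and write $Z'=Z'_{n-1}$. Since $\delta\chi$ is tame and vanishes on $\cM$, we have $Z-Z'=\cO(\kappa|Z'|_\cM)$. For small $\gamma$ it follows that $|Z'|_\cM\le2\fd$ and $|Z-Z'|\le\fd$. This proves (H1). Put $\Theta=\fd+|\fu|+\sqrt\delta=\cO(1)$. Then $|v-w(Z')|\le C\Theta$, and Lemma~\ref{le:two}(ii) gives
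\begin{equation}\label{eq:gain}
  \gamma\chi(Z',v)=\cO(\kappa\fd\Theta),\qquad\gamma\,\partial\chi(Z',v)=\cO(\kappa\Theta).
\end{equation}

\emph{2. Removing the momentum.} Let $D$ and $J$ be evaluated at $(\theta,x,U_n)$. By Lemma~\ref{le:bias} and $s+R=Q$,
\[
  \gamma^{-1}(Z_n'-Z')=D+F(\theta,v)+m^+\bigl(R(\theta_n,v^+)-R(\theta,v^+)\bigr)+e_n .
\]
We expand $R$ and $F^0$ in the state parameter and obtain
\begin{equation}\label{eq:stage1}
\begin{split}
  \gamma^{-1}(Z_n'-Z')&=D+F^0(Z',v)+F^1(\theta,v)+\gamma\,m^+\bigl((\partial R)(\theta,v^+)g(x^+)\bigr)\\
  &\quad-\gamma\,\partial F^0(\theta,v)\bigl(mR(\theta,v)\bigr)+\cO(\gamma^2+\lambda^n).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{eq:stage1b}
  Z_n'-Z'=\gamma D+\cO\bigl(\gamma(\fd+\rho+\lambda^n)\bigr).
\end{equation}

\emph{3. The increment of $\chi$ in the memory.} The tame function $\delta\nabla_v\chi$ vanishes on $\cM$, and $v^+-v=\cO(\delta)$. Hence $\chi(Z',v^+)-\chi(Z',v)=\cO(\fd)$. For the same reason, replacing $v^+=\beta v+\delta X(\theta,U_n)^2$ by $\beta v+\delta X(Z',U_n)^2$ changes $\chi(Z',v^+)$ by $\cO(\gamma\fd)$. The Poisson equation in the state $Z'$ therefore gives
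\begin{equation}\label{eq:stage2}
  \E[\chi(Z',v^+)-\chi(Z',v)\mid\cF_{n-1}]=f^0(Z')-F^0(Z',v)+\cO(\gamma\fd).
\end{equation}
By \eqref{eq:gain} we have $f^0(Z')=f^0(Z)+\cO(\kappa\fd\Theta)$.

\emph{4. The increment of $\chi$ in the state.} As $\delta\chi$ is tame,
\[
  \chi(Z_n',v^+)-\chi(Z',v^+)=\partial\chi(Z',v^+)(Z_n'-Z')+\cO(\kappa\gamma).
\]
Since $Z'-\theta=\cO(\gamma)$ and $v^+-v=\cO(\delta)$, the bound on the mixed derivative $\nabla_v\partial^2\chi$ yields $\partial\chi(Z',v^+)=\partial\chi(Z',v)+J+\cO(\gamma)$. With \eqref{eq:gain} and \eqref{eq:stage1b} we arrive at
\begin{equation}\label{eq:stage3}
  \chi(Z_n',v^+)-\chi(Z',v^+)=\gamma\,\partial\chi(Z',v)D+\gamma JD+\cO\bigl(\kappa\fd\Theta+\gamma\fd+\kappa\rho+\lambda^n\bigr).
\end{equation}
The first term on the right-hand side is a martingale difference of order $\cO(\kappa)$.

\emph{5. Conclusion.} We take conditional expectations in \eqref{eq:stage1} and \eqref{eq:stage3} and add \eqref{eq:stage2}. The terms $F^0(Z',v)$ cancel, and $\gamma\fd=\kappa\delta\fd\le\kappa\fd\Theta$. Hence
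\[
  \gamma^{-1}\E[Z_n-Z\mid\cF_{n-1}]=f^0(Z)+F^1(\theta,v)+\gamma G_0(\theta,x)+\cO(\kappa\rho+\lambda^n+\kappa\fd\Theta).
\]
Moreover, $\Delta M_n=D+\cO(\kappa+\fd+\lambda^n)$. So (H2) and (H3) hold with the tame functions
\[
  G_1=\frac{\delta^k}\rho\,\delta^{-k}F^1+\frac\gamma\rho\,G_0,\qquad G_2=\frac\gamma\rho\,\E[DD^\dagger].
\]
The pair $(\delta^k/\rho,\gamma/\rho)$ tends to $(0,1)$, $(c_0^k,1)$, and $(1,0)$ in the cases (i), (ii), and (iii), respectively. Lemma~\ref{le:two}(iii) and Proposition~\ref{prop:limit} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Every $\beta$ close to $1$ can be written in the form \eqref{eq:scheme} with $a=1/2$ and $c_0=1$, so that Lemma~\ref{le:two} is available. For $y\in\cM$, changing the signs of all $X^{(i)}(y,U_n)$ preserves their joint law and changes the sign of $g^{(i)}(\tilde x^y_0)$. Hence $f(y)=0$ for every $\beta$. In the same way $F(y,\cdot)=0$, so that $F^1=0$ and $f=f^0$. By Lemma~\ref{le:two}(iii), $\partial f\to\partial f_*$ uniformly on $\cM'$ as $\beta\uparrow1$. The claim follows from the stability of $\cM$ for $f_*$ and the continuity of eigenvalues.
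\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:label}]
Given $I$, each $X^{(i)}(\theta,U)$ with $\theta\in O$ is a non-degenerate Gaussian variable, so the innovation is regular. Clearly $\mu=-\nabla L$. On $\cM$ the vector $X$ is symmetric, and $H_{ij}=\langle\partial_ih,\partial_jh\rangle$ defines a positive semidefinite matrix with kernel $T_y\cM$. Moreover,
\begin{equation}\label{eq:cov}
  \E[X^{(i)}X^{(j)}]=\frac{\sigma^2}B\langle\partial_ih,\partial_jh\rangle+O(|h|^2).
\end{equation}
In (i) and (ii) we fix $y\in\cM$, write $X_n=X(y,U_n)$, and omit the superscript $y$.

(i) We differentiate $P^ng$ and let $n\to\infty$, which is justified by Lemmas~\ref{le:mom} and \ref{le:poisson}. This gives
\[
  \partial_jf^{(i)}(y)=\sum_{n\ge0}\E\Bigl[\Bigl((1-\alpha)\alpha^ns(\tilde v_0^{(i)})+2\delta\beta^n\,\tilde m_0^{(i)}s'(\tilde v_0^{(i)})X_{-n}^{(i)}\Bigr)\partial_jX^{(i)}(y,U_{-n})\Bigr].
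\]
The inner bracket is an even function of the sequence of label noises. For $B=N$, the last factor equals $-H_{ij}$ plus an odd function. Hence $\partial f(y)=-\tilde SH$ with a diagonal matrix $\tilde S$. The sign of each $X_{-n}$ can be changed separately, so that products $X_{-n}X_{-n'}$ with $n\ne n'$ do not contribute to $\tilde S$. Using $s'<0$ and $s(v)+2vs'(v)=\epsilon s(v)^2$ we get
\[
  \tilde S_{ii}=\E\Bigl[s(\tilde v_0^{(i)})+2s'(\tilde v_0^{(i)})(1-\alpha)\delta\sum_{n\ge0}(\alpha\beta)^n(X_{-n}^{(i)})^2\Bigr]\ge\epsilon\,\E\bigl[s(\tilde v_0^{(i)})^2\bigr]>0 .
\]
Stability follows as for $f_*$.

(ii) Let
\[
  \Upsilon_n=(1-\alpha)X_n\sum_{l\ge0}\alpha^ls(\tilde v_{n+l}),\qquad\psi_n=\tilde m_n\sum_{l\ge1}\alpha^ls(\tilde v_{n+l}).
\]
Then $\Upsilon_n=g(\tilde x_n)+\psi_n-\psi_{n-1}$. As $f(y)=0$, the partial sums of $\Upsilon_n-\cD_n$ are bounded in $L^2$. The $\cD_n$ are martingale differences. The $\Upsilon_n$ are orthogonal as well, because changing the sign of $X_n$ changes the sign of $\Upsilon_n$ and leaves the other terms unchanged. Comparing the covariances of the partial sums gives $\Sigma(y)=\E[\Upsilon_0\Upsilon_0^\dagger]$.

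Suppose that $\nu\in\R^d$ satisfies $\nu^\dagger\Upsilon_0=0$ almost surely. Let $z=\nabla h_j(y)$ have entries with distinct absolute values. The support of $X_0$ contains the line $\R z$. Fix $t>0$. For any accuracy and all large $n'$, the following three independent events have positive probability: $X_0$ is close to $tz$; all $X_n$ with $0<|n|\le n'$ are close to zero; and $\sum_{n>n'}\beta^nX_{-n}^2$ is close to zero. Since $s$ is bounded and continuous on $[0,\infty)$, it follows that
\[
  \sum_{i=1}^d\nu^{(i)}z^{(i)}\sum_{l\ge0}\frac{\alpha^l}{\epsilon+t\sqrt{\delta\beta^l}\,|z^{(i)}|}=0\qquad\text{for all }t>0 .
\]
The coefficient of $t^p$ in the expansion at $t=0$ is
\[
  \frac{(-1)^p\,\delta^{p/2}}{\epsilon^{p+1}(1-\alpha\beta^{p/2})}\sum_{i=1}^d\nu^{(i)}z^{(i)}|z^{(i)}|^p .
\]
So the last sum vanishes for $p=0,\dots,d-1$. This is a Vandermonde system, and all $z^{(i)}$ are non-zero. Hence $\nu=0$, and $\Sigma(y)$ is positive definite. Consequently, $\partial\Phi\,\Sigma\,\partial\Phi^\dagger$ has range $T_y\cM$.

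(iii) We apply Theorem~\ref{thm:scheme}(i) with some $k>1/a$. On $\cM$ we have $b_*=0$ by symmetry, and $\Sigma_*=\sigma^2SHS/B$ by \eqref{eq:cov}. Since $\partial\Phi\,SH=0$, the martingale part of \eqref{eq:sde} vanishes. We differentiate $\partial\Phi f_*=O(|\cdot|_\cM^3)$ twice at a point of $\cM$ and contract with $S$. This gives $2\,\partial^2\Phi[SHS]=\partial\Phi\,\partial^2f_*[S]$, so that the drift equals $\frac{\sigma^2}{4B}\partial\Phi\,\partial^2f_*[S]$. With $S_i=s(w^{(i)})$ we have on $\cM$
\begin{gather*}
  \partial^2f_*^{(i)}[S]=-\sum_{j=1}^dS_j\bigl(S_i\,\partial_i\partial_j^2L+2H_{ij}\,\partial_jS_i\bigr),\qquad
  \partial_i\partial_j^2L=2\langle\partial_jh,\partial_i\partial_jh\rangle+\langle\partial_ih,\partial_j^2h\rangle,\\
  \partial_jS_i=\frac{2\sigma^2}B\,s'(w^{(i)})\langle\partial_ih,\partial_i\partial_jh\rangle=-S_i^2\,\frac{\sqrt{w^{(i)}}}{H_{ii}}\,\langle\partial_ih,\partial_i\partial_jh\rangle,
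\end{gather*}
where the last line uses \eqref{eq:cov}. For each $j$ the vector $(\langle\partial_ih,\partial_j^2h\rangle)_i$ lies in the range of $H$ and is annihilated by $\partial\Phi\,S$. The remaining terms give \eqref{eq:q}.

If the mixed derivatives of $h$ vanish, then only $j=i$ contributes to \eqref{eq:q}, and $\partial_iw^{(j)}=0$ on $\cM$ for $j\ne i$. Hence
\[
  q^{(i)}=\epsilon S_i^2\langle\partial_ih,\partial_i^2h\rangle=\frac{\epsilon B}{2\sigma^2}\,s(w^{(i)})^2\,\partial_iw^{(i)}=\frac{\epsilon B}{\sigma^2}\,\partial_i\mathcal R,
\]
because $v\mapsto\log(\epsilon+\sqrt v)+\epsilon s(v)$ has derivative $s(v)^2/2$. This proves \eqref{eq:diag}.
\end{proof}

\end{document}
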